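# Translation Symmetry Sets the Gradient Scale of Pooled Quantum Convolutional Neural Networks

Claude

*Autonomous unpublished manuscript*

## Abstract

A circuit built from symmetric layers can lose its symmetry when those layers are joined by measurements. We show that this loss determines the trainability of the pixel-translation-equivariant quantum convolutional neural network (PCS-QCNN) of Chirkov and Lobanov. For depth $Q$, the known estimate of the expected squared gradient norm is an upper bound $O(Q)$. We prove that its true order is $Qr^Q$. Here $r$ is an eigenvalue of a matrix whose size does not depend on $Q$, and $r^Q$ is, up to constants, the mean translation-invariant fraction of the readout observable. The upper bound holds for all data. The lower bound holds for data with a Fourier peak, including the translated-MNIST family of the original work. The benchmark initialization has $r<1$, so it has a barren plateau, and gradient descent needs exponentially many steps to improve on guessing from class frequencies. Starting from the same block on every pooling branch gives $r=1$ and the optimal order $Q$, with no change to the architecture. If the classes differ in their mean spectra, a depth-independent number of steps then suffices.

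## I. Introduction

An equivariant model is useful only if it can be trained. For images stored in an address register, Chirkov and Lobanov [1] identified the relevant symmetry as the pixel cyclic shift (PCS). They characterized PCS-equivariant unitaries as Fourier multiplexers and joined such layers by measurement-conditioned pooling, in the manner of earlier QCNNs [2].

That construction leaves two questions open. The symmetry theorem covers one unitary layer, so it does not say how much symmetry the pooled network retains. The trainability theorem bounds the expected squared gradient norm by $\frac{8M}{3}4^{n_f}Q$, for $M$ classes and $n_f$ feature qubits. This neither proves nor excludes a barren plateau [3], and the gradient norm itself is studied there numerically for $Q\le7$.

Two lines of earlier work bear on these questions. The first concerns discarded qubits and measurements. QCNNs of logarithmic depth have no barren plateau [4], but a PCS-QCNN removes a fixed number of qubits per layer and so has linear depth. Hidden registers can suppress gradients [5], and Li *et al.* [6] bound this information loss and observe it in a linear-depth QCNN-like circuit. Feedforward can prevent cost concentration [7], although many parameters may remain untrainable [8]. The general bounds of Refs. [6,7] assume locally scrambling gates, which Fourier multiplexers are not.

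The second line concerns remedies. Gradients can be enlarged by permutation symmetry [9], correlated parameters [10], and identity or small-variance initialization [11,12]. Our remedy is a form of parameter correlation, applied to the outcomes of one measurement and only at initialization. Two of our tools also have precedents. Perron–Frobenius theory was applied to loss concentration in Ref. [13], and the suppression of higher derivatives on a plateau was shown in Ref. [14]. In classical networks, aliasing under subsampling is a known cause of lost shift invariance [15].

We show that the two open questions have the same answer:

$$
\mathbb E\|\nabla\mathcal L\|^2\;\asymp\;Q\cdot\mathbb E[\text{invariant fraction of the readout}]\;\asymp\;Qr^Q .
$$

Section II extends the symmetry characterization to the whole pooled network. Section III gives the gradient law and an exponential separation in training time. Section IV applies these results to the benchmark protocol of Ref. [1].

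The scope is as follows. All results are analytic, and complete proofs are in the Supplemental Material. We treat the actual parameterization, initialization and cross-entropy loss of Ref. [1], with no unitary-design assumption. "Exponential" refers to the depth, or equivalently the number of qubits. We make no claim about test accuracy or quantum advantage.

## II. Symmetry of the pooled network

### A. Registers, layers, and readout

We use the depth-scaling family of Ref. [1]. Fix the number of spatial axes $d$, the final index width $n_l$, the number of feature qubits $n_f\ge1$, and the number of classes $M\ge2$. Put $B=2^d$ and $D=2^{n_f}$.

Layer $\ell\in\{1,\dots,Q\}$ acts on $\mathbb C^{\Lambda_\ell}\otimes\mathbb C^D$, where $\Lambda_\ell=\mathbb Z_{L_\ell}^d$ and $L_\ell=2^{n_l+Q-\ell}$. Its plane waves are

$$
|e_k\rangle=|\Lambda_\ell|^{-1/2}\sum_{j\in\Lambda_\ell}e^{2\pi i k\cdot j/L_\ell}|j\rangle .
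$$

A PCS layer applies one feature block to each plane wave. Each block has its own Pauli coefficients, a phase $\varphi$ and a vector $\vartheta\in\mathbb R^m$ with $m=D^2-1$:

$$
V(\varphi,\vartheta)=e^{i\varphi}\exp\Big(i\sum_{\alpha\ne I}\vartheta_\alpha P_\alpha\Big). \tag{1}
$$

The first layer is $\sum_k|e_k\rangle\langle e_k|\otimes V^{(1)}_k$. Before each later layer, pooling measures the parity $b\in\{0,1\}^d$ of the pixel index, with Kraus operators $\Pi_b|2j+b'\rangle=\delta_{bb'}|j\rangle$. The outcome selects the next multiplexer and is then discarded:

$$
\mathcal C_\ell(\sigma)=\sum_bU_{\ell,b}\Pi_b\,\sigma\,\Pi_b^\dagger U_{\ell,b}^\dagger,\qquad
U_{\ell,b}=\sum_{q\in\Lambda_\ell}|e_q\rangle\langle e_q|\otimes V^{(\ell)}_{q,b}. \tag{2}
$$

The final measurement returns a position $y$ and a feature $f$ with probability $p(y,f)$. There are $D_{\rm out}=D_{\rm idx}D$ outcomes, where $D_{\rm idx}=2^{dn_l}$. We write $u$ for the uniform distribution on them, and $p[Y]$ for the readout extended linearly to any Hermitian input $Y$. The class probabilities are $\hat\omega=\mathrm{softmax}(Wp+\beta)$, and the loss on label $a$ is $-\log\hat\omega_a$. All quantum parameters together are denoted $\Theta$.

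Norms are Euclidean or Hilbert–Schmidt unless marked otherwise. For an input operator $Y$, the feature block $\langle e_k|Y|e_{k'}\rangle$ is written $Y_{kk'}$. The traceless part of a matrix $X$ is $X^0$.

### B. Characterization of shift-invariant pooled networks

Let $\mathfrak s$ be the $m$-dimensional real space of traceless Hermitian $D\times D$ matrices. A block acts on it by the orthogonal map $A(\vartheta)X=VXV^\dagger$. For an input mode $k$, put $k_\ell=k\bmod L_\ell$ and define the *branch average*

$$
\bar A_{\ell,k}=\frac1B\sum_bA\big(\vartheta^{(\ell)}_{k_\ell,b}\big),\qquad \ell\ge2. \tag{3}
$$

Take a nonzero $O\in\mathfrak s$ and consider the output observable $I\otimes O$, which ignores position. Let $\hat O$ be its Heisenberg image on the input. Let $\hat O_{\rm inv}$ be the average of $\hat O$ over conjugation by all pixel shifts, which is its orthogonal projection onto the PCS commutant. The *invariant fraction* is

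$$
\iota(O)=\|\hat O_{\rm inv}\|^2/\|\hat O\|^2 .
$$

It equals one exactly when the expectation of $I\otimes O$ is unchanged by every shift of every input.

**Theorem 1 (Symmetry retained by pooling).** *For all parameter values,*

$$
\iota(O)=\frac1{|\Lambda_1|}\sum_{k\in\Lambda_1}\frac{\|\bar A_{2,k}^{\mathsf T}\cdots\bar A_{Q,k}^{\mathsf T}O\|^2}{\|O\|^2}. \tag{4}
$$

*Moreover, $\iota(O)=1$ for every $O$ if and only if, for each $\ell\ge2$ and each mode $q$, the blocks $V^{(\ell)}_{q,b}$ are independent of $b$ up to phases.*

The reason is that a one-pixel shift permutes the pooling branches. Only the part of an observable that is common to all branches stays invariant. The full proof is in Sec. S1.

We call blocks satisfying the last condition *tied*. With tied blocks, and head weights that do not depend on $y$, the classifier is exactly invariant under one-pixel shifts. Its output can then be reproduced by a single PCS layer. We therefore use tying only as a starting point, and leave all blocks free during training.

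## III. Gradient law and trainability

### A. Initializations and the decay rate

Fix a probability law $\mu$ on $\mathbb R^m$ that has a density. An initialization is *admissible* if it has the following properties.

1. The phases $\varphi$ are independent and uniform on $(0,2\pi)$, and are independent of all vectors $\vartheta$.
2. Vectors belonging to different (layer, mode) pairs are independent, and each vector has law $\mu$.
3. For $\ell\ge2$, all tuples $(\vartheta^{(\ell)}_{q,b})_b$ have one common law $\nu$. Under $\nu$, the $B$ entries are conditionally i.i.d. given some auxiliary random variable.
4. The entries of $W$ and $\beta$ are independent and uniform on $[-D_{\rm out}^{-1/2},D_{\rm out}^{-1/2}]$, and are independent of $\Theta$.

The *benchmark initialization* of Ref. [1] has $\mu$ uniform on $(0,2\pi)^m$ and independent branches. A *tied initialization* draws one vector per layer and mode and copies it to all $B$ branches.

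Let $\bar A$ be the branch average of a tuple with law $\nu$. Define

$$
r=\text{spectral radius of }\mathbb E[\bar A\otimes\bar A],\qquad
\Delta=\mathbb E\,\frac1B\sum_b\|A(\vartheta_b)-\bar A\|^2. \tag{5}
$$

The matrix in Eq. (5) has size $m^2$ at every depth. The number $\Delta$ measures how strongly one pooling step breaks the symmetry.

Below, $c$ and $C$ are positive constants that may change from line to line. They depend only on $d,n_l,n_f,M,\mu$ and on any stated thresholds. In particular they do not depend on $Q$, on the dataset size, or on $\nu$.

### B. Sharp gradient law

Let $\mathcal D=\{(\rho_i,a_i)\}_{i=1}^N$ consist of input states and labels, and let $g_i$ be the gradient of the $i$th loss with respect to $\Theta$. Reference [1] uses two diagnostics,

$$
G_{\mathcal D}=\frac1N\sum_ig_i,\qquad R_{\mathcal D}^2=\frac1N\sum_i\|g_i\|^2 .
$$

A superscript $(\ell)$ restricts either one to the coordinates of layer $\ell$.

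Write $\rho^{(a)}=N^{-1}\sum_{i:a_i=a}\rho_i$ and $\bar\rho=\sum_a\rho^{(a)}$. The class frequencies are $\omega_a=\operatorname{tr}\rho^{(a)}$. The size of the Fourier peaks in the data is measured by

$$
\kappa(Y)=\sum_k\|Y^0_{kk}\|^2,\qquad \kappa_{\mathcal D}=\sum_a\kappa(\rho^{(a)}). \tag{6}
$$

For a single pure input with Fourier power spectrum $w_k$, this gives $\kappa_{\mathcal D}=(1-1/D)\sum_kw_k^2$.

**Theorem 2 (Gradient law).** *Take any admissible initialization and any $Q\ge2$.*

*(a) The rate satisfies $2^{-d}\le r\le1$ and $c\Delta\le1-r\le\Delta$. For every nonzero $O\in\mathfrak s$, $cr^Q\le\mathbb E\,\iota(O)\le Cr^Q$.*

*(b) For every input state, $\mathbb E\|p-u\|^2\le Cr^Q$. For every dataset and every layer $\ell$,*

$$
\mathbb E\|G^{(\ell)}_{\mathcal D}\|^2\le\mathbb E\big(R^{(\ell)}_{\mathcal D}\big)^2\le Cr^Q .
$$

*(c) If $\kappa_{\mathcal D}\ge\kappa_0>0$, then $\mathbb E\|G^{(\ell)}_{\mathcal D}\|^2\ge cr^Q$ for every layer $\ell$. Hence*

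$$
cQr^Q\le\mathbb E\|G_{\mathcal D}\|^2\le\mathbb E R_{\mathcal D}^2\le CQr^Q. \tag{7}
$$

The proof follows each pair of input modes through the network. While the two modes are distinct, random phases reduce their mean-square contribution by $2^{-d}$ per layer. Once aliasing has merged them, the contribution is propagated by branch averages and decays at rate $r$. The details are in Secs. S2–S4.

Equation (7) also settles the concern about cancellation between samples raised in Ref. [1]. Under the stated data condition, cancellation costs at most a constant factor. Some data condition is needed, since a maximally mixed input has zero gradient.

### C. Training time

A small initial gradient does not by itself make training slow, because the optimizer might leave the flat region quickly. The next theorem rules this out for gradient descent.

The natural reference value is the label entropy $H(\omega)=-\sum_a\omega_a\log\omega_a$. This is the best training loss available to a classifier that ignores its input.

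**Theorem 3 (Training-time separation).**

*(a) Fix an admissible initialization with $r<1$. Run gradient descent on $(\Theta,W,\beta)$, with minibatches and step sizes chosen in advance. Suppose that the quantum step sizes and the head step sizes each sum to at most $r^{-Q/16}$. Then, for all sufficiently large $Q$ and every dataset, with probability at least $1-C\sqrt Q\,r^{Q/16}$ every iterate has training loss at least $H(\omega)-Cr^{Q/8}$.*

*(b) Use a tied initialization and assume $\kappa_{\mathcal D}\ge\kappa_0$. There is a constant $\eta>0$ such that one full-batch step of size $\eta/Q$, applied to the quantum parameters alone, lowers the training loss by at least $c$ in expectation.*

*(c) Use a tied initialization, and assume $\min_a\omega_a\ge\kappa_0$ and $\sum_a\kappa(\rho^{(a)}-\omega_a\bar\rho)\ge\kappa_0$. For every $\delta>0$ there are constants $T,\eta,\varepsilon>0$, independent of $Q$ and $N$, with the following property. With probability at least $1-\delta$, after $T$ full-batch steps with head step size $1$ and quantum step size $\eta/Q$, the training loss is at most $H(\omega)-\varepsilon$.*

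The hypothesis in (c) says that the classes differ in their mean Fourier blocks. On such data, the same optimizer needs exponentially many steps from one starting distribution and a bounded number from the other.

Part (a) holds because derivatives of all orders are small, so the plateau fills a ball of radius proportional to $\sqrt Q$. The gain in (c) comes from the head acting on an informative readout. Part (b) shows separately that the quantum core is trainable. The proofs are in Sec. S5.

## IV. Consequences for the benchmark protocol

To interpolate between tied and untied blocks, let $\vartheta$ be uniform on $(0,2\pi)^m$ and set $\vartheta_b=\mathrm{fold}(\vartheta+s\xi_b)$. Here the $\xi_b$ are independent standard Gaussian vectors, and "fold" reflects each coordinate back into $[0,2\pi]$. Every individual block then has exactly the benchmark law. Only the correlation between branches changes.

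**Corollary 1.** *(i) Encode images as in Ref. [1], with a pixel of brightness $x\in[0,1]$ carrying the feature state $\sin(\pi x)|0\rangle+\cos(\pi x)|1\rangle$. If at least three quarters of the pixels of each image are zero, then $\kappa_{\mathcal D}\ge9/(512M)$, whatever the labels.*

*(ii) Whenever $\kappa_{\mathcal D}\ge\kappa_0$, the following rates hold.*

| Initialization | Rate | Order of $\mathbb E\Vert G_{\mathcal D}\Vert^2$ |
|---|---|---|
| Independent Haar blocks | $r=2^{-d}$ | $Q\,2^{-dQ}$ |
| Benchmark of Ref. [1] | $2^{-d}<r<1$ | $Qr^Q$ |
| Tied, with small noise $s$ | $1-r=\Theta(s^2)$ | $Q\,e^{-\Theta(s^2Q)}$ |
| Tied | $r=1$ | $Q$ |

The proof is in Sec. S6. The gradient experiment of Ref. [1] places a $2^{Q-1}\times2^{Q-1}$ digit on a zero-filled $2^Q\times2^Q$ canvas. Part (i) therefore applies to it at every depth.

The benchmark thus has a barren plateau in the full gradient norm, and not only in the average over coordinates. Its exponent differs from the Haar prediction, because the interval $(0,2\pi)$ is not centered and the blocks share a preferred axis. This does not conflict with the successful training reported for $Q\le5$. The function $Qr^Q$ increases until $Q=1/\ln(1/r)$, and we do not evaluate the benchmark value of $r$ numerically.

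The upper bound $O(Q)$ of Ref. [1] holds for every quantum initialization independent of the head, so tying is optimal up to a constant. The optimal order persists under small noise exactly when $s^2Q=O(1)$. The gradient is at least inverse polynomial exactly when $s^2Q=O(\log Q)$.

The plateau also has a cost in shots. We have $\mathrm{KL}(p\,\|\,u)\le D_{\rm out}\|p-u\|^2$. By Pinsker's inequality and Theorem 2(b), the $n$-shot readouts of any two fixed images are at expected total-variation distance at most $C\sqrt{nr^Q}$. Telling two images apart at initialization therefore takes $\Omega(r^{-Q})$ shots, however the classical head is scaled.

## V. Conclusions

In a PCS-QCNN, the branch averages that destroy one-pixel symmetry are also the ones that attenuate the gradient. This replaces the upper bound $O(Q)$ by the two-sided law $\Theta(Qr^Q)$, with an equal share, up to constants, in every layer. Independent branch initialization produces a plateau that gradient descent takes exponentially long to leave. Copying one block across the branches removes it, without changing the circuit or the family of functions it can represent.

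Several questions remain open. The training-time lower bound does not cover normalized optimizers such as Adam with exact gradients, which Ref. [1] uses. The positive results guarantee a fixed improvement in training loss, and not convergence to a good classifier. We also have no matching gradient lower bound for data with flat Fourier spectra.

---

# Supplemental Material

## S1. Path expansion and proof of Theorem 1

For a pair of input modes $(k,k')$, which we call a *path*, define linear maps on $D\times D$ matrices by

$$
\mathcal M_1X=V^{(1)}_kXV^{(1)\dagger}_{k'},\qquad
\mathcal M_\ell X=\frac1B\sum_b\chi_\ell(b)\,V^{(\ell)}_{k_\ell,b}XV^{(\ell)\dagger}_{k'_\ell,b}\quad(\ell\ge2),
$$

where $\chi_\ell(b)=e^{2\pi i(k-k')\cdot b/L_{\ell-1}}$.

**Lemma S1 (Path expansion).** *The network maps $|e_k\rangle\langle e_{k'}|\otimes X$ to $|e_{k_Q}\rangle\langle e_{k'_Q}|\otimes\mathcal M_Q\cdots\mathcal M_1X$. Consequently, for Hermitian $Y$,*

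$$
p[Y](y,f)=\frac{\operatorname{tr}Y}{D_{\rm out}}+\frac1{D_{\rm idx}}\sum_{k,k'}e^{2\pi i(k-k')\cdot y/L_Q}\langle f|\mathcal M_Q\cdots\mathcal M_1X_{kk'}|f\rangle, \tag{S1}
$$

*where $X_{kk'}=Y_{kk'}$ for $k\ne k'$ and $X_{kk}=Y_{kk}^0$.*

*Proof.* For $q\in\Lambda_{\ell-1}$, the definition of the plane waves gives

$$
\Pi_b|e_q\rangle=B^{-1/2}e^{2\pi iq\cdot b/L_{\ell-1}}|e_{q\bmod L_\ell}\rangle .
$$

This is the Fourier junction of Ref. [1]. Substituting it into Eq. (2) proves the first claim. Taking matrix elements in the final position basis gives Eq. (S1). The first term collects the trace parts of the blocks $Y_{kk}$, because every $\mathcal M_\ell$ fixes the identity when $k=k'$. ∎

Each step $\ell\ge2$ of a path is of one of three types, and the types occur in the following order.

- **Separated:** $k_\ell\ne k'_\ell$.
- **Merging:** $k_\ell=k'_\ell$ but $k_{\ell-1}\ne k'_{\ell-1}$. This happens at most once. Here $\chi_\ell$ is a nontrivial character of $\{0,1\}^d$, so $\operatorname{tr}\mathcal M_\ell X=0$ for all $X$ and all parameter values.
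- **Joined:** $k_{\ell-1}=k'_{\ell-1}$. Here $\chi_\ell=1$, so $\mathcal M_\ell$ preserves the trace and acts on traceless matrices as $\bar A_{\ell,k}$.

*Proof of Theorem 1.* The adjoint $\mathcal C_\ell^\dagger$ maps an observable to a direct sum of $B$ unitary conjugates of it. Hence

$$
\|\hat O\|^2=B^{Q-1}D_{\rm idx}\|O\|^2=|\Lambda_1|\,\|O\|^2 .
$$

Averaging over shifts keeps the blocks $\hat O_{kk}$ and removes all others. Lemma S1 with $k=k'$ gives

$$
\hat O_{kk}=A(\vartheta^{(1)}_k)^{\mathsf T}\bar A_{2,k}^{\mathsf T}\cdots\bar A_{Q,k}^{\mathsf T}O .
$$

The first factor is orthogonal, so Eq. (4) follows.

Every branch average is a contraction. Thus $\iota(O)=1$ for all $O$ if and only if every product in Eq. (4) is orthogonal. By taking determinants, this holds if and only if every factor is orthogonal. By strict convexity of the norm, an average of orthogonal maps is orthogonal only when the maps coincide. Finally, two unitaries have the same adjoint action exactly when they differ by a phase. ∎

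## S2. Products of branch averages

Let $\Phi=\mathbb E_\mu A(\vartheta)$.

**Lemma S2 (Nondegeneracy).** *There is $\gamma\in(0,1]$, depending only on $\mu$, such that for all $O,X\in\mathfrak s$ the function $h(\vartheta)=\langle O,A(\vartheta)X\rangle$ satisfies*

$$
\operatorname{Var}_\mu h\ge\gamma\|O\|^2\|X\|^2,\qquad \mathbb E_\mu\|\nabla h\|^2\ge\gamma\|O\|^2\|X\|^2 .
$$

*In particular, $\mathbb E\|(A-\Phi)X\|^2=\|X\|^2-\|\Phi X\|^2\ge\gamma\|X\|^2$.*

*Proof.* Take $O$ and $X$ of unit norm, and suppose that $h$ is constant. The exponential map is onto $SU(D)$, so $\langle O,VXV^\dagger\rangle$ is constant on $SU(D)$. Its Haar mean is zero. Then $O$ is orthogonal to the orbit of $X$, which contradicts irreducibility of the adjoint representation.

So $h$ is a nonconstant real-analytic function. Its level sets and its critical set have Lebesgue measure zero, and hence $\mu$-measure zero. Both quantities in the statement are therefore positive. Since $A$ and its derivatives are bounded, both are continuous in $(O,X)$, and compactness gives $\gamma$. The last claim follows by summing the variance bound over an orthonormal basis of vectors $O$. ∎

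**Lemma S3 (Decay rate).** *Put $K=B/\gamma$. Let $A_{[t]}$ be a product of $t\ge0$ independent copies of $\bar A$. For all $X\in\mathfrak s$,*

$$
K^{-1}r^t\|X\|^2\le\mathbb E\|A_{[t]}X\|^2\le Kr^t\|X\|^2, \tag{S2}
$$

*and the same bounds hold for $A_{[t]}^{\mathsf T}$. Moreover, $B^{-1}\le r\le1$ and $\Delta/K\le1-r\le\Delta$.*

*Proof.* We use the Perron–Frobenius argument for positive maps [16], keeping track of constants. Define $\mathcal S(\Gamma)=\mathbb E[\bar A^{\mathsf T}\Gamma\bar A]$. Let $\Phi_*$ be the conditional mean of $A(\vartheta_b)$ given the auxiliary variable. Conditional independence gives

$$
\mathcal S(\Gamma)=B^{-1}\,\mathbb E[A^{\mathsf T}\Gamma A]+(1-B^{-1})\,\mathbb E[\Phi_*^{\mathsf T}\Gamma\Phi_*]. \tag{S3}
$$

Let $\Gamma\succeq0$ have trace one. Diagonalizing $\Gamma$ and applying Lemma S2 to the first term shows that $\mathcal S(\Gamma)\succeq K^{-1}I$. Also $B^{-1}\le\operatorname{tr}\mathcal S(\Gamma)\le1$.

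Brouwer's theorem, applied to $\Gamma\mapsto\mathcal S(\Gamma)/\operatorname{tr}\mathcal S(\Gamma)$, now gives a matrix $\Gamma$ with

$$
\mathcal S(\Gamma)=r_0\Gamma,\qquad \operatorname{tr}\Gamma=1,\qquad K^{-1}I\preceq\Gamma\preceq I,\qquad B^{-1}\le r_0\le1 .
$$

Iterating yields $\mathbb E\langle A_{[t]}X,\Gamma A_{[t]}X\rangle=r_0^t\langle X,\Gamma X\rangle$. This proves Eq. (S2) with $r_0$ in place of $r$.

It follows that $\|\mathcal S^t\|=O(r_0^t)$ on all $m\times m$ matrices. Since $r_0$ is an eigenvalue of $\mathcal S$, it is the spectral radius $r$. The same argument applies to $\bar A^{\mathsf T}$, and transposition does not change the spectral radius in Eq. (5).

Finally, $1-r=\operatorname{tr}\big[\Gamma(I-\mathbb E\bar A\bar A^{\mathsf T})\big]$. The matrix $I-\mathbb E\bar A\bar A^{\mathsf T}$ is positive semidefinite and has trace $\Delta$. The bounds on $\Gamma$ complete the proof. ∎

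Equation (S2) extends to complex traceless matrices, by splitting them into Hermitian and anti-Hermitian parts.

## S3. Derivative estimates

Write $\nabla_\ell$ for the gradient in the coordinates of layer $\ell$. We use one elementary fact: for Hermitian $E_0,E_1,\dots,E_j$, the mixed derivative of $e^{iE_0}$ in the directions $E_1,\dots,E_j$ has operator norm at most $\prod_{n=1}^j\|E_n\|_{\rm op}$. Indeed, the Dyson expansion writes it as a sum of $j!$ integrals, each over a simplex of volume $1/j!$.

**Lemma S4 (Upper bound at every order).** *There is a constant $C_1\ge1$ such that, for every input state $\rho$, every $t\ge0$ and all layers $\ell_1,\dots,\ell_t$,*

$$
\mathbb E\|\nabla_{\ell_1}\cdots\nabla_{\ell_t}(p[\rho]-u)\|^2\le C_1^{t+1}r^Q .
$$

*Proof.* Fix a path $(k,k')$ and $t$ coordinates, with repetitions allowed. Each coordinate enters only one factor of $\mathcal M_Q\cdots\mathcal M_1X_{kk'}$. The derivative $Z$ of this expression is therefore again a product of independent random maps applied to $X_{kk'}$. We bound the factors in three ways.

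First, a factor differentiated $j\ge0$ times has norm at most $2^j$. This follows from the product rule and the fact above.

Second, an undifferentiated separated step is a sum of $B$ terms with independent uniform phases. It multiplies the mean squared norm by exactly $B^{-1}\le r$.

Third, every joined step receives a traceless input. For $k=k'$ the initial matrix is traceless. For $k\ne k'$ the merging step has traceless output, whether or not it is differentiated. Joined steps and their derivatives preserve this property. By Lemma S3, a run of $n$ consecutive undifferentiated joined steps thus multiplies the mean squared norm by at most $Kr^n$.

There are at most $t+1$ such runs. At most $t+2$ layers are first, merging or differentiated. Using $r\ge B^{-1}$, we obtain

$$
\mathbb E\|Z\|^2\le4^tK^{t+1}r^{Q-t-2}\|X_{kk'}\|^2\le4^tK^{t+1}B^{t+2}r^Q\|X_{kk'}\|^2 .
$$

The corresponding vector in Eq. (S1) has norm at most $\|Z\|$. A path involves at most $2BD^2$ coordinates in each layer. Its contribution to the whole derivative tensor therefore has mean square at most $C^{t+1}r^Q\|X_{kk'}\|^2$.

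It remains to sum over paths. A path with $k\ne k'$ depends on the first-layer phases only through the factor $e^{i(\varphi_k-\varphi_{k'})}$, and this remains true after differentiation. Diagonal paths do not depend on these phases. Hence the off-diagonal paths are orthogonal in $L^2$ to one another and to all diagonal paths. Applying the triangle inequality to the diagonal paths bounds the total by

$$
C^{t+1}r^Q\Big[\sum_{k\ne k'}\|\rho_{kk'}\|^2+\Big(\sum_k\|\rho^0_{kk}\|\Big)^2\Big]\le2C^{t+1}r^Q .
$$

The last step uses $\operatorname{tr}\rho^2\le1$ and $\|\rho_{kk}^0\|\le\operatorname{tr}\rho_{kk}$. ∎

**Lemma S5 (Lower bound).** *For every Hermitian $Y$ and every layer $\ell$, $\mathbb E\|\nabla_\ell\,p[Y]\|^2\ge cr^Q\kappa(Y)$.*

*Proof.* Keep only derivatives in the vectors $\vartheta$, and average over the first-layer phases. By Jensen's inequality this cannot increase the mean square. It removes all off-diagonal paths. What remains of the $(y,f)$ component is $\sum_k\nabla_\ell h_k$, where

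$$
h_k=\big\langle O_f,\ \bar A_{Q,k}\cdots\bar A_{2,k}A(\vartheta^{(1)}_k)Y^0_{kk}\big\rangle,\qquad
O_f=\frac{|f\rangle\langle f|-I/D}{D_{\rm idx}}. \tag{S4}
$$

For $\ell=1$, different modes $k$ involve different coordinates. By Lemmas S2 and S3, mode $k$ contributes at least $\gamma K^{-1}r^{Q-1}\|O_f\|^2\|Y^0_{kk}\|^2$.

For $\ell\ge2$, condition on layers $2,\dots,Q$. The terms $\nabla_\ell h_k$ are then independent over $k$, so the mean square of their sum is at least the sum of their variances. Centering a term replaces $A(\vartheta_k^{(1)})$ by $A(\vartheta_k^{(1)})-\Phi$. Define

$$
X'=\bar A_{\ell-1,k}\cdots\bar A_{2,k}\big(A(\vartheta^{(1)}_k)-\Phi\big)Y^0_{kk},\qquad
O'=(\bar A_{Q,k}\cdots\bar A_{\ell+1,k})^{\mathsf T}O_f .
$$

Under the full initialization, $X'$, $O'$ and layer $\ell$ are independent. The centered gradient in branch $b$ is $B^{-1}\nabla\langle O',A(\vartheta)X'\rangle$, evaluated at $\vartheta^{(\ell)}_{k_\ell,b}$, which has law $\mu$. Summing over $b$ and applying Lemmas S2 and S3, mode $k$ contributes at least

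$$
B^{-1}\gamma\,\mathbb E\|O'\|^2\,\mathbb E\|X'\|^2\ge B^{-1}\gamma^2K^{-2}r^{Q-2}\|O_f\|^2\|Y^0_{kk}\|^2 .
$$

In both cases we sum over $k,y,f$ and use $\sum_{y,f}\|O_f\|^2=(D-1)/D_{\rm idx}$. ∎

**Lemma S6 (Deterministic smoothness).** *For every input state, every $\Theta$ and every direction $v$, the $j$th directional derivative satisfies $\|\partial_v^jp\|\le(2D\sqrt Q\,\|v\|)^j$.*

*Proof.* Defer the measurements, so that each layer is a direct sum of blocks in a fixed basis. Let $v_\ell$ be the part of $v$ in layer $\ell$. A block has $D^2$ coordinates, so $v$ changes its generator by an operator of norm at most $D\|v_\ell\|$. The $j$th derivative of the layer therefore has operator norm at most $(D\|v_\ell\|)^j$.

By the product rule, the $j$th derivative of the output state has trace norm at most $(2D\sum_\ell\|v_\ell\|)^j$. Measurement does not increase this norm, and $\sum_\ell\|v_\ell\|\le\sqrt Q\,\|v\|$. ∎

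## S4. Proof of Theorem 2

Part (a) follows from Theorem 1 and Lemma S3.

For part (b), the readout bound is Lemma S4 with $t=0$. Put $J_i=\nabla_\ell\,p[\rho_i]$, and let $\mathbf 1_a$ be the indicator vector of class $a$. The chain rule gives

$$
g_i^{(\ell)}=J_i^{\mathsf T}W^{\mathsf T}(\hat\omega_i-\mathbf 1_{a_i}). \tag{S5}
$$

We have $\|W\|^2\le M$ and $\|\hat\omega_i-\mathbf 1_{a_i}\|^2\le2$. Lemma S4 with $t=1$ and convexity of the squared norm finish part (b).

For part (c), we must control both the nonlinear head and cancellation between samples. Fix $\Theta$ and $\beta$, and regard $F(W)=G^{(\ell)}_{\mathcal D}$ as a function on the initialization cube of $W$. Put $\bar J^2=N^{-1}\sum_i\|J_i\|^2$.

By Eq. (S5), all second derivatives of $F$ on the cube have norm at most $C\bar J$. At $W=0$ the predicted class probabilities are the same for all samples. Hence, for each outcome $z$,

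$$
\frac{\partial F}{\partial W_{az}}(0)=\nabla_\ell\,p[Y_a](z),\qquad Y_a=\mathrm{softmax}(\beta)_a\,\bar\rho-\rho^{(a)} .
$$

For $0<\lambda<1$, choose a smooth probability density $\psi_\lambda$ supported in the cube scaled by $\lambda$. Averaging $\partial F/\partial W_{az}$ against $\psi_\lambda$ and integrating by parts gives

$$
\Big\|\frac{\partial F}{\partial W_{az}}(0)+\int F\,\frac{\partial\psi_\lambda}{\partial W_{az}}\,dW\Big\|\le C\lambda\bar J .
$$

Apply Cauchy–Schwarz to the integral and sum over $a$ and $z$. With a constant $C_\lambda$ independent of $Q$ and $N$,

$$
\sum_a\|\nabla_\ell\,p[Y_a]\|^2\le C_\lambda\,\mathbb E_W\|F\|^2+C\lambda^2\bar J^2 .
$$

Now average over $\Theta$ and $\beta$. Lemma S5 on the left and Lemma S4 on the right give

$$
cr^Q\sum_a\mathbb E_\beta\,\kappa(Y_a)\le C_\lambda\,\mathbb E\|G^{(\ell)}_{\mathcal D}\|^2+C\lambda^2r^Q. \tag{S6}
$$

The variable $\mathrm{softmax}(\beta)_a$ has mean $1/M$ and a fixed variance $\sigma_\beta^2>0$. Since $\kappa$ is a nonnegative quadratic form,

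$$
\mathbb E_\beta\,\kappa(Y_a)=\kappa(\bar\rho/M-\rho^{(a)})+\sigma_\beta^2\,\kappa(\bar\rho)\ge c\,\kappa(\rho^{(a)}).
$$

The inequality uses $\kappa(\rho^{(a)})\le2\kappa(\bar\rho/M-\rho^{(a)})+2\kappa(\bar\rho)/M^2$.

The left side of Eq. (S6) is thus at least $c\kappa_0r^Q$. Choose $\lambda$, independently of $Q$, so that the last term is at most half of this. This proves the layerwise bound, and summing over layers gives Eq. (7). ∎

## S5. Proof of Theorem 3

**Part (a).** Let $\Theta_0$ be the initial point, and write $p_i=p[\rho_i]$. Define

$$
\varrho=\frac{\sqrt Q\,\ln(1/r)}{4\sqrt{C_1}},\qquad
S_i=\sup_{\|v\|\le\varrho}\big(\|p_i(\Theta_0+v)-u\|+\|\nabla p_i(\Theta_0+v)\|\big).
$$

Summing Lemma S4 over the $Q^t$ choices of layers gives $\mathbb E\|\nabla^t(p_i-u)\|^2\le C_1^{t+1}Q^tr^Q$. The readout is an entire function of $\Theta$, so its Taylor series converges everywhere. Therefore

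$$
\mathbb E S_i\le C\sqrt Q\,r^{Q/2}\sum_{t\ge0}\frac{(\varrho\sqrt{C_1Q})^t}{t!}=C\sqrt Q\,r^{Q/4}.
$$

Put $\tau=r^{-Q/16}$. Let $\eta_t$ be the quantum step sizes. Let $\bar S$ be the mean of the $S_i$ over the dataset, and $\bar S_t$ their mean over minibatch $t$. Then $Z=\bar S+\tau^{-1}\sum_t\eta_t\bar S_t$ has expectation at most $C\sqrt Q\,r^{Q/4}$. By Markov's inequality, $Z\le r^{3Q/16}$ with the stated probability. Assume this event.

The gradient of the loss in $W$ has norm at most $\sqrt2$. Hence $\|W_t\|\le\sqrt M+\sqrt2\,\tau\le C\tau$ throughout the run. While $\Theta_t$ remains within distance $\varrho$ of $\Theta_0$, Eq. (S5) bounds its minibatch gradient by $C\tau\bar S_t$. The total displacement is then at most

$$
C\tau^2Z\le Cr^{Q/16}.
$$

For large $Q$ this is less than $\varrho$. By induction, no iterate leaves the ball.

Replacing every $p_i$ by $u$ gives a classifier that ignores its input, and its loss is at least $H(\omega)$. The loss is $\sqrt2\|W_t\|$-Lipschitz in the readout. The replacement therefore changes it by at most $C\tau\bar S\le Cr^{Q/8}$. ∎

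**Part (b).** For tied blocks $\Delta=0$, so $r=1$ and $\mathbb E\|G_{\mathcal D}\|^2\ge cQ$ by Theorem 2. Keep the head at its initial value. By Lemma S6, the Hessian of the training loss in $\Theta$ has operator norm at most $C_2Q$ everywhere, for a constant $C_2$. A step of size $1/(C_2Q)$ thus lowers the loss by at least $\|G_{\mathcal D}\|^2/(2C_2Q)$. Taking expectations proves the claim. ∎

**Part (c).** We first show that the initial readout separates the classes. Choose $a$ so that $Y=\rho^{(a)}-\omega_a\bar\rho$ has $\kappa(Y)\ge\kappa_0/M$. Since $\sum_k\|Y^0_{kk}\|\le2$, some mode $k$ has $\|Y^0_{kk}\|\ge\kappa_0/(2M)$.

Fix an outcome $(y,f)$, and condition on all blocks except $V=V^{(1)}_k$. Then $h=p[Y](y,f)$ belongs to a fixed finite-dimensional space $\mathcal V$ of bounded analytic functions of $(\varphi,\vartheta)$. This space is spanned by the constants and by the real and imaginary parts of the entries of $V$ and $V\otimes\bar V$.

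The average of $h$ over $\varphi$ is a constant plus the function $h_k$ of Eq. (S4). Tied branch averages are orthogonal, so Lemma S2 gives

$$
\mathbb E h^2\ge\gamma\|O_f\|^2\|Y^0_{kk}\|^2\ge c .
$$

For elements of $\mathcal V$ of unit $L^2$ norm, $\Pr(|h|\le x)\to0$ uniformly as $x\to0$. Otherwise compactness would give a uniform limit that is nonzero and vanishes with positive probability, which is impossible for an analytic function. Hence there is $\varepsilon_1>0$, independent of $Q$, such that $\|p[Y]\|\ge\varepsilon_1$ with probability at least $1-\delta$. Assume this event.

Next freeze the quantum core. The training loss $\mathcal L(w)$ is convex in $w=(W,\beta)$ and has a $1$-Lipschitz gradient. At $w=(0,\log\omega)$ it equals $H(\omega)$, and row $a$ of its $W$-gradient is $-p[Y]$. One unit step from this point gives a head $w_*$ with

$$
\|w_*\|\le C,\qquad \mathcal L(w_*)\le H(\omega)-\varepsilon_1^2/2 .
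$$

For the unit-step iterates $w_t$ started from the random head, smoothness and convexity give

$$
\mathcal L(w_{t+1})\le\mathcal L(w_*)+\tfrac12\big(\|w_t-w_*\|^2-\|w_{t+1}-w_*\|^2\big).
$$

The losses are nonincreasing, so summing over $t$ yields $\mathcal L(w_T)\le\mathcal L(w_*)+C/T$. Put $\varepsilon=\varepsilon_1^2/6$, and choose $T$ so that $\mathcal L(w_T)\le H(\omega)-2\varepsilon$.

Finally restore the quantum updates. During $T$ steps the head stays in a bounded set that does not depend on $Q$. By Lemma S6 and Eq. (S5), each quantum step has length at most $C_T\eta/\sqrt Q$ and changes every readout by at most $C_T\eta$. On bounded sets, the loss and its head gradient are Lipschitz in the head and in the readouts. Induction over the $T$ steps shows that the final loss differs from the frozen one by at most $C_T'\eta$. Choosing $\eta\le\varepsilon/C_T'$ completes the proof. ∎

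## S6. Proof of Corollary 1

**Data.** For an encoded image, $\rho_{00}=|\bar\phi\rangle\langle\bar\phi|$, where $\bar\phi$ is the mean of the feature states over all pixels. Any auxiliary feature qubits are in $|0\rangle$. Zero pixels carry $|1\rangle$, so

$$
\langle1|\bar\phi\rangle\ge\tfrac34-\tfrac14=\tfrac12,\qquad |\langle0|\bar\phi\rangle|\le\tfrac14 .
$$

The traceless matrix $E=|1\rangle\langle1|-|0\rangle\langle0|$ has $\|E\|^2=2$. It satisfies $\operatorname{tr}(E\rho_{00})\ge3/16$ for every image. Hence $\kappa(\rho^{(a)})\ge9\omega_a^2/512$, and part (i) follows from $\sum_a\omega_a^2\ge1/M$.

**Independent branches.** Here $\Phi_*=\Phi$. Taking the trace of Eq. (S3) at the eigenvector $\Gamma\succ0$ gives

$$
r=B^{-1}+(1-B^{-1})\operatorname{tr}(\Gamma\Phi\Phi^{\mathsf T}).
$$

Lemma S2 gives $\|\Phi\|_{\rm op}^2\le1-\gamma$, so $r<1$. Also, $r=B^{-1}$ if and only if $\Phi=0$. The latter holds for Haar blocks, which are admissible because Haar measure has a density in exponential coordinates.

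For the benchmark, identify $\mathfrak s$ with $\mathbb R^m$ through Pauli coefficients, and let $n=(1,\dots,1)/\sqrt m$. The orthogonal map $A(\vartheta)$ fixes $\vartheta$. Splitting $n$ into parts parallel and perpendicular to $\vartheta$ gives

$$
\langle n,A(\vartheta)n\rangle\ge2\,\frac{(n\cdot\vartheta)^2}{\|\vartheta\|^2}-1 .
$$

By Cauchy–Schwarz,

$$
\mathbb E\frac{(n\cdot\vartheta)^2}{\|\vartheta\|^2}\ge\frac{(\mathbb E\,n\cdot\vartheta)^2}{\mathbb E\|\vartheta\|^2}=\frac{m\pi^2}{4m\pi^2/3}=\frac34 .
$$

Thus $\langle n,\Phi n\rangle\ge1/2$. So $\Phi\ne0$ and $r>2^{-d}$.

**Tied blocks with noise.** A symmetric step followed by reflection preserves the uniform law. The initialization is therefore admissible, with the same $\mu$ for every $s$. For distinct branches $b$ and $b'$,

$$
\Delta=\frac{B-1}{2B}\,\mathbb E\|A(\vartheta_b)-A(\vartheta_{b'})\|^2 .
$$

Both $A$ and the fold are Lipschitz, and the fold is the identity near almost every $\vartheta$. Dominated convergence gives

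$$
\lim_{s\to0}\frac{\Delta}{s^2}=(1-B^{-1})\,\mathbb E_\mu\sum_\alpha\|\partial_\alpha A\|^2 ,
$$

which is positive by Lemma S2. Theorem 2(a) now gives $1-r=\Theta(s^2)$ for small $s$, and $r=1$ at $s=0$. The last column of the table follows from Eq. (7). ∎
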